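# Strong Normalisation for Dependent Inductive and Coinductive Types without a Dependent Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the type theory of Basold and Geuvers, whose type formers are dependent inductive and coinductive types, is strongly normalising. The original proof interprets types as families of saturated sets. Here a type denotes a single set of terms, which does not depend on its indices. The terms inside a type are controlled by reading the judgement that a type is well-formed as the statement that its action preserves reducibility. One induction on derivations then gives the theorem, for open terms, parameterised terms and arbitrarily nested fixed points. The only external result used is the Knaster–Tarski theorem for power sets.

## 1 Introduction

In this paper, we reprove the main theorem of Basold and Geuvers [6]: every well-typed term of their calculus of dependent inductive and coinductive types is strongly normalising.

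Why is this not just a matter of erasing the dependencies? Recursion and corecursion compute through an *action* of types on terms, and this action copies terms out of types. A contractum may therefore contain redexes that previously occurred only in a type, and erasure loses them. Basold and Geuvers keep the dependencies in their model: types denote families of saturated sets, indexed by valuations and invariant under their reduction. We show that the model can forget the indices, provided that the soundness statement accounts for them.

**Contributions.** The proof is simpler than that of [6] in three respects.

1. A type denotes one set of terms. Families, comprehension, reindexing and the semantics of context morphisms are not needed, and invariance under substitution and conversion is immediate.
2. All these sets come from one operator $\Box$. There are no base terms or key redexes, and no saturation conditions to verify for the type formers.
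3. Soundness of the type action is part of the induction on derivations. In [6] it is a separate lemma that assumes soundness of the terms in the type, and its proof and those of the closure lemmas for constructors and corecursion refer to each other. Here each lemma uses only earlier ones.

We use no lemma of [6], and neither subject reduction nor confluence.

**Related Work.** The only earlier proof for this calculus that we know is that of [6, Sec. 6.2 and App. C], see also [5]. Our ingredients come from the Tait–Girard reducibility method [9]. Ignoring the terms in a dependent type is familiar from Harper, Honsell and Plotkin [10] and Geuvers [8]. The operator $\Box$ is used by Forster, Schäfer, Spies and Stark [7] and by Barenbaum and Freund [4], and Riba [13] studies the role of values in reducibility candidates.

The interpretation of recursive types by fixed points, and the pattern of argument in Lemma 4.7, follow Mendler [12], Matthes [11], Abel and Altenkirch [1] and Baelde [2]. Closest is the work of Baelde and Nadathur [3], who prove strong normalisation for indexed fixed points with a very similar type action. Their indices, however, belong to a language separate from the proof terms being normalised. What is specific to the present proof is Definition 4.6, which handles both the terms in types and the new annotations that reduction creates.

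**Outline.** Sections 2 and 3 recall the calculus and its reduction relation. Section 4 contains the whole proof, and Section 5 concludes. The optional Appendix A extends the result to reduction inside type annotations.

## 2 Typed Syntax

We recall the calculus of [6, Sec. 3], writing instantiation $t\mathbin{@}s$ as $t\,s$. Raw types and terms are given by

$$
\begin{aligned}
A,B,C &::= \top \mid X \mid A\,t \mid (x).A \mid \mu\big(X{:}\Gamma;(\Gamma_k,\sigma_k,A_k)_{k\le n}\big) \mid \nu\big(X{:}\Gamma;(\Gamma_k,\sigma_k,A_k)_{k\le n}\big),\\
r,s,t,u &::= x \mid \langle\rangle \mid t\,s \mid \alpha_k^{\mu} \mid \xi_k^{\nu} \mid \mathrm{rec}^{\mu}_g \mid \mathrm{corec}^{\nu}_g .
\end{aligned}
$$

We abbreviate the two fixed point types to $\mu$ and $\nu$, and write $\rho$ for either. Their components are always named as above. The local context $\Gamma_k$, which [6] leaves implicit as the domain of $\sigma_k$, binds its variables in $\sigma_k$ and $A_k$.

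A type is *closed* if it has no free variables of either kind. We impose on raw syntax the scoping that the typing rules enforce:

- types in a term context have no free type variables;
- fixed point types have no free term variables;
- the superscripts, called *annotations*, are closed.

The letters $\sigma,\tau,\gamma$ denote tuples of terms. A tuple also serves as a substitution for the variables of a context of the same length. An *abstraction* is an expression $f=(\vec z,y).b$ with *body* $b$, and we put $f(\tau,u)=b[\tau/\vec z,u/y]$. The subscript $g=(g_1,\dots,g_n)$ is a tuple of abstractions. A term $h$ used as an abstraction stands for $(\vec z,y).h\,\vec z\,y$, and $\mathrm{id}$ stands for $(\vec z,y).y$.

**Definition 2.1 (Typing).** The judgements $\Theta\mid\Gamma_1\vdash A:\Gamma_2\rightarrowtail *$ and $\Gamma_1\vdash t:\Gamma_2\rightarrowtail A$ are defined by simultaneous induction. Here $\Theta$ declares type variables, $\Gamma_2$ is the parameter context, and empty contexts are omitted. The rules for types are

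$$
\frac{}{\vdash\top:*}
\qquad
\frac{}{\Theta,X:\Gamma\rightarrowtail *\mid\emptyset\vdash X:\Gamma\rightarrowtail *}\ \text{(TyVar)}
$$

$$
\frac{\Theta\mid\Gamma_1\vdash A:(x{:}B,\Gamma_2)\rightarrowtail *\qquad\Gamma_1\vdash r:B}{\Theta\mid\Gamma_1\vdash A\,r:\Gamma_2[r/x]\rightarrowtail *}\ \text{(Ty-Inst)}
$$

$$
\frac{\Theta\mid\Gamma_1,x{:}B\vdash A:\Gamma_2\rightarrowtail *}{\Theta\mid\Gamma_1\vdash (x).A:(x{:}B,\Gamma_2)\rightarrowtail *}\ \text{(Param-Abstr)}
$$

$$
\frac{\sigma_k:\Gamma_k\rhd\Gamma\qquad\Theta,X:\Gamma\rightarrowtail *\mid\Gamma_k\vdash A_k:*\qquad(\text{all }k)}{\Theta\mid\emptyset\vdash\rho:\Gamma\rightarrowtail *}\ \text{(FP-Ty)}
$$

The premise $\sigma_k:\Gamma_k\rhd\Gamma$ says that each component of $\sigma_k$ has, in context $\Gamma_k$, the type declared in $\Gamma$ with the earlier components substituted.

In the rules for terms, $\vec x$ lists the variables of $\Gamma$, and $g_k$ abstracts the variables of $\Gamma_k$ and $y$ from $b_k$.

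$$
\frac{}{\vdash\langle\rangle:\top}
\qquad
\frac{\Gamma\vdash A:*}{\Gamma,x{:}A\vdash x:A}\ \text{(Proj)}
\qquad
\frac{\Gamma\vdash t:A\qquad A\leftrightarrow B}{\Gamma\vdash t:B}\ \text{(Conv)}
$$

$$
\frac{\Gamma_1\vdash t:(x{:}B,\Gamma_2)\rightarrowtail A\qquad\Gamma_1\vdash s:B}{\Gamma_1\vdash t\,s:\Gamma_2[s/x]\rightarrowtail A[s/x]}\ \text{(Inst)}
$$

$$
\frac{\vdash\mu:\Gamma\rightarrowtail *}{\vdash\alpha_k^\mu:(\Gamma_k,y{:}A_k[\mu/X])\rightarrowtail\mu\,\sigma_k}\ \text{(Ind-I)}
\qquad
\frac{\vdash\nu:\Gamma\rightarrowtail *}{\vdash\xi_k^\nu:(\Gamma_k,y{:}\nu\,\sigma_k)\rightarrowtail A_k[\nu/X]}\ \text{(Coind-E)}
$$

$$
\frac{\vdash\mu,C:\Gamma\rightarrowtail *\qquad\Delta,\Gamma_k,y{:}A_k[C/X]\vdash b_k:C\,\sigma_k\quad(\text{all }k)}{\Delta\vdash\mathrm{rec}^\mu_g:(\Gamma,y{:}\mu\,\vec x)\rightarrowtail C\,\vec x}\ \text{(Ind-E)}
$$

$$
\frac{\vdash\nu,C:\Gamma\rightarrowtail *\qquad\Delta,\Gamma_k,y{:}C\,\sigma_k\vdash b_k:A_k[C/X]\quad(\text{all }k)}{\Delta\vdash\mathrm{corec}^\nu_g:(\Gamma,y{:}C\,\vec x)\rightarrowtail\nu\,\vec x}\ \text{(Coind-I)}
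$$

There are also weakening rules, which add a declaration to $\Theta$ or $\Gamma_1$. Well-formedness of the contexts involved is an implicit premise of every rule: each type in a term context must be well-formed over the preceding declarations, with empty $\Theta$. Finally, $A\leftrightarrow B$ means that one of the two types arises from the other by a step $((x).C)\,t\to C[t/x]$ or by reducing a term in it.

## 3 Type Action and Reduction

The annotation of $\alpha_k$ or $\xi_k$ matters to us only because it fixes the number $|\Gamma_k|+1$ of arguments. We omit it from now on, and let $\alpha_k$ and $\xi_k$ stand for these symbols with *any* annotation of the appropriate arity.

**Definition 3.1 (Type action).** Let $f$ assign an abstraction $f_X$ to at least the free type variables $X$ of $C$. We define the term $\widehat C(f)(\sigma,u)$, where $\sigma$ instantiates the parameters of $C$, by recursion on the number of type formers in $C$ outside terms. If $C$ has no free type variable, then $\widehat C(f)(\sigma,u)=u$. Otherwise,

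$$
\begin{aligned}
\widehat X(f)(\sigma,u)&=f_X(\sigma,u),\\
\widehat{A\,r}(f)(\sigma,u)&=\widehat A(f)((r,\sigma),u),\\
\widehat{(x).A}(f)((s,\sigma),u)&=\widehat{A[s/x]}(f)(\sigma,u),\\
\widehat\mu(f)(\sigma,u)&=\mathrm{rec}^{\mu[\theta]}_g\,\sigma\,u, & g_k&=(\vec z,y).\ \alpha_k\,\vec z\ \big(\widehat{A_k}(f^+)(y)\big),\\
\widehat\nu(f)(\sigma,u)&=\mathrm{corec}^{\nu[\theta]}_g\,\sigma\,u, & g_k&=(\vec z,y).\ \widehat{A_k}(f^+)(\xi_k\,\vec z\,y).
\end{aligned}
$$

Here $\vec z$ lists the variables of $\Gamma_k$, $f^+=f[X\mapsto\mathrm{id}]$, and $\theta$ substitutes closed types for the variables in the domain of $f$. We allow any such $\theta$, and statements about the action are meant for all choices. The action is undefined if arities do not match.

**Definition 3.2 (Reduction).** The *values* are the terms $\alpha_k\,\tau\,u$ and $\mathrm{corec}^\nu_g\,\sigma\,u$. The *eliminators* are the terms $\mathrm{rec}^\mu_g\,\sigma$ and $\xi_k\,\tau$. In both cases $\sigma$ has the length of $\Gamma$ and $\tau$ that of $\Gamma_k$. Contraction is given by

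$$
\begin{aligned}
\mathrm{rec}^\mu_g\,\sigma\,(\alpha_k\,\tau\,u)\ &\succ\ g_k\big(\tau,\ \widehat{A_k[\tau]}(\mathrm{rec}^\mu_g)(u)\big),\\
\xi_k\,\tau\,(\mathrm{corec}^\nu_g\,\sigma\,u)\ &\succ\ \widehat{A_k[\tau]}(\mathrm{corec}^\nu_g)\big(g_k(\tau,u)\big),
\end{aligned}
$$

whenever the right-hand side is defined. Reduction $\to$ is the closure of $\succ$ under both sides of an instantiation and under the bodies of $\mathrm{rec}$ and $\mathrm{corec}$.

Every redex is an eliminator applied to a value. Since arities are fixed, *a value or an eliminator reduces only inside its arguments and bodies*.

**Remark 3.3.** Our $\widehat C(f)(\sigma,u)$ is the term $\widehat C(\vec t)[\sigma,u]$ of [6, Sec. 5], and types without type variables act as the identity, as in [6, Sec. 4]. We have relaxed two conditions. In [6], $\theta$ consists of the source or target types of $f$, and a redex must satisfy $\sigma=\sigma_k[\tau]$. Dropping these conditions only adds reductions, so our theorem implies theirs. As in [6], whose base terms are strongly normalising whatever their annotations, reduction does not enter annotations. Appendix A shows that it may be allowed to.

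**Example 3.4.** Suppose that $\Gamma_k=(z{:}B)$ and $A_k=X\,r$. Then

$$\mathrm{rec}^\mu_g\,s\,(\alpha_k\,t\,u)\ \succ\ g_k\big(t,\ \mathrm{rec}^\mu_g\,(r[t/z])\,u\big).$$

An instance of $r$ has moved from the type into the term. We shall therefore need to know that $r[t/z]$ normalises for every reducible $t$.

**Lemma 3.5 (Substitution).** *For every substitution $\gamma$ of terms, and with the same choices of annotations on both sides,*

$$\big(\widehat C(f)(\sigma,u)\big)[\gamma]=\widehat{C[\gamma]}(f[\gamma])(\sigma[\gamma],u[\gamma]).$$

*Consequently, $t\to t'$ implies $t[\gamma]\to t'[\gamma]$.*

*Proof.* The equation follows by induction along Definition 3.1, with bound variables chosen fresh for $\gamma$. In the last two clauses, $\gamma$ changes neither $\rho$ nor the annotations, as they have no free term variables. By the equation, $\succ$ is closed under substitution, and hence so is $\to$. ∎

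## 4 Strong Normalisation

We first introduce the sets by which types are interpreted, then define the validity of judgements, and finally show that derivable judgements are valid. Throughout, $\Lambda$ is the set of raw terms and $\mathrm{SN}$ the set of strongly normalising ones.

### 4.1 Candidates

**Definition 4.1.** A set of terms is *stable* if it is contained in $\mathrm{SN}$ and closed under reduction. For $V\subseteq\Lambda$, put

$$\Box V=\{t\in\mathrm{SN}\mid\text{every value }v\text{ with }t\to^*v\text{ lies in }V\}.$$

A *candidate* is a set of the form $\Box V$. For a set $E$ of eliminators and $U\subseteq\Lambda$, put

$$E\multimap U=\{v\mid\text{for all }e\in E\text{ and all }c,\ e\,v\succ c\text{ implies }c\in U\}.$$

We write $f:S\times U\Rightarrow U'$ if $f(\sigma,u)$ is defined and lies in $U'$ for all $\sigma\in S$ and $u\in U$.

Both $\Box V$ and $E\multimap U$ are monotone, in $V$ and $U$ respectively, and $\mathrm{SN}=\Box\Lambda$ is a candidate.

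**Lemma 4.2.**

1. *Every candidate is stable and contains all variables. If $V$ is stable, then $V\subseteq\Box V$.*
2. *Let $E$ be a stable set of eliminators and $U$ a candidate. If $e\in E$ and $t\in\Box(E\multimap U)$, then $e\,t\in U$.*

*Proof.* The first part is immediate from the definition of $\Box$.

For the second, we use well-founded induction on the pair $(e,t)$ of strongly normalising terms. Since $e\,t$ is not a value, it lies in the candidate $U$ as soon as all its one-step reducts do. Reducts $e'\,t$ and $e\,t'$ lie in $U$ by induction. If $e\,t\succ c$, then $t$ is a value, so $t\in E\multimap U$ and $c\in U$. ∎

### 4.2 Interpretation of Types

Recall the Knaster–Tarski theorem [14]. A monotone map $\Phi$ on a power set has a least fixed point $\mathrm{lfp}\,\Phi$, which is contained in every $K$ with $\Phi(K)\subseteq K$. It also has a greatest fixed point $\mathrm{gfp}\,\Phi$, which contains every $K$ with $K\subseteq\Phi(K)$. In particular, both grow with $\Phi$.

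**Definition 4.3 (Interpretation).** Let $\delta$ assign subsets of $\Lambda$ to type variables. We omit $\delta$ for types without free type variables. Define

$$[\![\top]\!]_\delta=\mathrm{SN},\qquad[\![X]\!]_\delta=\delta(X),\qquad[\![A\,t]\!]_\delta=[\![(x).A]\!]_\delta=[\![A]\!]_\delta,$$

$$[\![\mu]\!]_\delta=\mathrm{lfp}\,\Phi,\qquad[\![\nu]\!]_\delta=\mathrm{gfp}\,\Psi,\qquad[\![x_1{:}B_1,\dots,x_m{:}B_m]\!]=[\![B_1]\!]\times\dots\times[\![B_m]\!].$$

The maps $\Phi$ and $\Psi$ on subsets of $\Lambda$ are

$$
\begin{aligned}
\Phi(U)&=\Box\{\alpha_k\,\tau\,u\mid k\le n,\ \tau\in[\![\Gamma_k]\!],\ u\in F_k(U)\},\\
\Psi(U)&=\Box\bigcap_{k\le n}\big(D_k\multimap F_k(U)\big),
\end{aligned}
$$

where $F_k(U)=[\![A_k]\!]_{\delta[X\mapsto U]}$ and $D_k=\{\xi_k\,\tau\mid\tau\in[\![\Gamma_k]\!]\}$. We call $\delta$ a *valuation* if it assigns only candidates.

**Lemma 4.4.**

1. *The set $[\![A]\!]_\delta$ is well-defined, is monotone in $\delta$, and depends only on the restriction of $\delta$ to the free type variables of $A$. It is a candidate if $\delta$ is a valuation.*
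2. *We have $[\![A[\gamma]]\!]_\delta=[\![A]\!]_\delta$, and $A\leftrightarrow B$ implies $[\![A]\!]_\delta=[\![B]\!]_\delta$.*
3. *For closed $C$, we have $[\![A[C/X]]\!]_\delta=[\![A]\!]_{\delta[X\mapsto[\![C]\!]]}$.*

*Proof.* Part 1 is by induction on $A$. For a fixed point type, $[\![\Gamma_k]\!]$ depends on neither $\delta$ nor $U$, because contexts have no free type variables. Hence $\Phi$ and $\Psi$ are monotone in both, so the fixed points exist and grow with $\delta$. They are candidates because they lie in the image of $\Box$.

Part 2 holds because no clause of the definition inspects a term or a parameter abstraction in the type. Part 3 is by induction on $A$: it holds for variables, and every other clause uses only the interpretations of the component types. ∎

**Example 4.5.** The dependent function space $\Pi x{:}A.B$ is the type $\nu$ with $\Gamma=\emptyset$, $n=1$, $\Gamma_1=(x{:}A)$ and $A_1=B$. It denotes $\Box\big(\{\xi_1\,a\mid a\in[\![A]\!]\}\multimap[\![B]\!]\big)$, whether or not $x$ occurs in $B$.

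### 4.3 Soundness

A type judgement will be valid if the action of the type preserves reducibility. One point needs care. The action creates annotations $\rho[\theta]$, whose contractions use the action of $A_k[\theta]$ rather than that of $A_k$. We therefore let validity cover these substitution instances. Closed types act as the identity, so nothing has to be known about the types in $\theta$.

**Definition 4.6 (Validity).** Let $\delta,\delta'$ be valuations of $\Theta$. A *morphism* $(\theta,f):\delta\to\delta'$ gives, for each $X:\Gamma\rightarrowtail *$ in $\Theta$, exactly one of the following:

- an abstraction $f_X:[\![\Gamma]\!]\times\delta(X)\Rightarrow\delta'(X)$;
- an arbitrary closed type $\theta(X)$, which is allowed only if $\delta(X)=\delta'(X)$.

The judgement $\Theta\mid\Gamma_1\vdash C:\Gamma_2\rightarrowtail *$ is *valid* if, for all $\delta,\delta'$, all $(\theta,f):\delta\to\delta'$ and all $\gamma\in[\![\Gamma_1]\!]$,

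$$\widehat{C[\theta][\gamma]}(f):[\![\Gamma_2]\!]\times[\![C]\!]_\delta\Rightarrow[\![C]\!]_{\delta'}.\tag{1}$$

The judgement $\Gamma_1\vdash t:\Gamma_2\rightarrowtail A$ is *valid* if $t[\gamma]\,\sigma\in[\![A]\!]$ for all $\gamma\in[\![\Gamma_1]\!]$ and $\sigma\in[\![\Gamma_2]\!]$.

The next lemma serves twice: for the four term rules of fixed point types, and for the action of these types.

**Lemma 4.7 (Recursion and corecursion).** *Let $\rho$ be a fixed point type for which the judgements $\Theta,X:\Gamma\rightarrowtail *\mid\Gamma_k\vdash A_k:*$ are valid. Let $\delta$ be a valuation of $\Theta$, let $\theta$ substitute closed types for all variables of $\Theta$, and let $U$ be a candidate. Put $R=[\![\rho]\!]_\delta$ and take $F_k$ as in Definition 4.3.*

*If $\rho=\mu$, then*

- **(a)** $\alpha_k:[\![\Gamma_k]\!]\times F_k(R)\Rightarrow R$;
- **(b)** *if $g_k:[\![\Gamma_k]\!]\times F_k(U)\Rightarrow U$ for all $k$, then $\mathrm{rec}^{\mu[\theta]}_g:[\![\Gamma]\!]\times R\Rightarrow U$.*

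*If $\rho=\nu$, then*

- **(c)** $\xi_k:[\![\Gamma_k]\!]\times R\Rightarrow F_k(R)$;
- **(d)** *if $g_k:[\![\Gamma_k]\!]\times U\Rightarrow F_k(U)$ for all $k$, then $\mathrm{corec}^{\nu[\theta]}_g:[\![\Gamma]\!]\times U\Rightarrow R$.*

*Proof.* Recall that values and eliminators reduce only inside their arguments and bodies.

(a) The terms $\alpha_k\,\tau\,u$ in question form a stable set $V$. Hence $V\subseteq\Box V=\Phi(R)=R$.

(c) The set $D_k$ is stable and $R=\Psi(R)\subseteq\Box(D_k\multimap F_k(R))$, so Lemma 4.2(2) applies.

For (b) and (d), let $G$ be the set of *all* tuples $g$ that satisfy the respective hypothesis. Their bodies are strongly normalising, as one sees by taking variables as arguments. Moreover, $G$ is closed under reduction of bodies, by Lemma 3.5 and the stability of candidates. Hence the sets $E$ and $V$ below are stable.

(b) Put

$$E=\{\mathrm{rec}^{\mu[\theta]}_g\,\sigma\mid g\in G,\ \sigma\in[\![\Gamma]\!]\},\qquad K=\Box(E\multimap U).$$

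By Lemma 4.2(2), every $h=\mathrm{rec}^{\mu[\theta]}_g$ with $g\in G$ satisfies $h:[\![\Gamma]\!]\times K\Rightarrow U$. Thus $(\theta,h)$ is a morphism $\delta[X\mapsto K]\to\delta[X\mapsto U]$, and it remains to show $R\subseteq K$.

Let $\tau\in[\![\Gamma_k]\!]$ and $u\in F_k(K)$. For $h\,\sigma\in E$, every contractum of $h\,\sigma\,(\alpha_k\,\tau\,u)$ has the form

$$g_k\big(\tau,\ \widehat{A_k[\theta][\tau]}(h)(u)\big).$$

The second argument lies in $F_k(U)$ by validity of $A_k$, so the contractum lies in $U$. Hence $\alpha_k\,\tau\,u\in E\multimap U$. Applying $\Box$ gives $\Phi(K)\subseteq K$, and therefore $R\subseteq K$.

(d) Put

$$V=\{\mathrm{corec}^{\nu[\theta]}_g\,\sigma\,u\mid g\in G,\ \sigma\in[\![\Gamma]\!],\ u\in U\},\qquad K=\Box V.$$

By Lemma 4.2(1), every $h=\mathrm{corec}^{\nu[\theta]}_g$ with $g\in G$ satisfies $h:[\![\Gamma]\!]\times U\Rightarrow K$. Thus $(\theta,h)$ is a morphism $\delta[X\mapsto U]\to\delta[X\mapsto K]$, and it remains to show $K\subseteq R$.

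Let $h\,\sigma\,u\in V$. For $\xi_k\,\tau\in D_k$, every contractum of $\xi_k\,\tau\,(h\,\sigma\,u)$ has the form

$$\widehat{A_k[\theta][\tau]}(h)\big(g_k(\tau,u)\big).$$

The argument $g_k(\tau,u)$ lies in $F_k(U)$, so the contractum lies in $F_k(K)$ by validity of $A_k$. Hence $V\subseteq D_k\multimap F_k(K)$ for all $k$. Applying $\Box$ gives $K\subseteq\Psi(K)$, and therefore $K\subseteq R$. ∎

**Lemma 4.8 (Soundness).** *Every derivable type judgement and term judgement is valid.*

*Proof.* We use simultaneous induction on derivations. The weakening rules preserve validity because the added variable does not occur in the rest of the judgement.

*Types.* Let the conclusion be $\Theta\mid\Gamma_1\vdash C:\Gamma_2\rightarrowtail *$. Take $(\theta,f):\delta\to\delta'$, $\gamma\in[\![\Gamma_1]\!]$, $\sigma\in[\![\Gamma_2]\!]$ and $u\in[\![C]\!]_\delta$. We must show that

$$w=\widehat{C[\theta][\gamma]}(f)(\sigma,u)$$

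lies in $[\![C]\!]_{\delta'}$.

Suppose first that $C[\theta]$ has no free type variable, which includes the case $C=\top$. Then $w=u$, and $\delta$ and $\delta'$ agree on the free type variables of $C$. So $w\in[\![C]\!]_\delta=[\![C]\!]_{\delta'}$. Otherwise, we distinguish the last rule.

- **(TyVar).** Here $C=X$ is not substituted by $\theta$, so $w=f_X(\sigma,u)\in\delta'(X)$.

- **(Ty-Inst).** Here $C=A\,r$ and $w=\widehat{A[\theta][\gamma]}(f)((r[\gamma],\sigma),u)$. The induction hypothesis for $r$ gives $r[\gamma]\in[\![B]\!]$. By Lemma 4.4(2), the tuple $(r[\gamma],\sigma)$ then lies in the interpretation of the parameter context of $A$, and the induction hypothesis for $A$ applies.

- **(Param-Abstr).** Here $C=(x).A$, $\sigma=(s,\sigma')$ and $w=\widehat{A[\theta][\gamma,s]}(f)(\sigma',u)$. The induction hypothesis applies because $(\gamma,s)\in[\![\Gamma_1,x{:}B]\!]$.

- **(FP-Ty).** Here $C=\rho$. Put $R=[\![\rho]\!]_\delta$ and $R'=[\![\rho]\!]_{\delta'}$. The $A_k$ are valid by induction, and the annotation of $w$ arises from $\rho$ by substituting closed types for all of $\Theta$. So Lemma 4.7 is available. We compute $g_k(\tau,s)$ for $\tau\in[\![\Gamma_k]\!]$ with Lemma 3.5.

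  If $\rho=\mu$, then $w=\mathrm{rec}_g\,\sigma\,u$ with
  $$g_k(\tau,s)=\alpha_k\,\tau\,\big(\widehat{A_k[\theta][\tau]}(f^+)(s)\big).$$
  Since $(\theta,f^+)$ is a morphism $\delta[X\mapsto R']\to\delta'[X\mapsto R']$, the action sends $[\![A_k]\!]_{\delta[X\mapsto R']}$ into $[\![A_k]\!]_{\delta'[X\mapsto R']}$. By (a) at $\delta'$, $\alpha_k\,\tau$ sends the latter set into $R'$. Thus (b), at $\delta$ and with $U=R'$, gives $w\in R'$.

  If $\rho=\nu$, then $w=\mathrm{corec}_g\,\sigma\,u$ with
  $$g_k(\tau,s)=\widehat{A_k[\theta][\tau]}(f^+)(\xi_k\,\tau\,s).$$
  By (c) at $\delta$, $\xi_k\,\tau$ sends $R$ into $[\![A_k]\!]_{\delta[X\mapsto R]}$. Since $(\theta,f^+)$ is a morphism $\delta[X\mapsto R]\to\delta'[X\mapsto R]$, the action sends this set into $[\![A_k]\!]_{\delta'[X\mapsto R]}$. Thus (d), at $\delta'$ and with $U=R$, gives $w\in R'$.

*Terms.* We have $\langle\rangle\in\mathrm{SN}$, and (Proj) holds by the definition of $[\![\Gamma,x{:}A]\!]$. The rule (Conv) follows from Lemma 4.4(2). So does (Inst), on applying the induction hypothesis for $t$ to the tuple $(s[\gamma],\sigma)$.

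In the four remaining rules, the premise $\vdash\rho:\Gamma\rightarrowtail *$ is derived by (FP-Ty). The $A_k$ are therefore valid by induction, and Lemma 4.7 applies with empty $\Theta$. By Lemma 4.4, every closed type $B$ satisfies

$$[\![A_k[B/X]]\!]=F_k([\![B]\!]),\qquad[\![B\,\sigma_k]\!]=[\![B\,\vec x]\!]=[\![B]\!].$$

With $B=\rho$, the conclusions of (Ind-I) and (Coind-E) are valid by (a) and (c). For (Ind-E) and (Coind-I), let $\gamma\in[\![\Delta]\!]$ and $U=[\![C]\!]$. With $B=C$, the induction hypothesis for the $b_k$ says that $g[\gamma]$ satisfies the hypothesis of (b) or (d), respectively. The conclusion of (b) or (d) is the required validity. ∎

**Theorem 4.9 (Strong normalisation).** *If $\Gamma_1\vdash t:\Gamma_2\rightarrowtail A$, then $t\in\mathrm{SN}$.*

*Proof.* Candidates contain all variables. In Lemma 4.8 we may therefore take for $\gamma$ the identity substitution and for $\sigma$ a tuple of variables. This gives $t\,\sigma\in[\![A]\!]\subseteq\mathrm{SN}$. An infinite reduction of $t$ would induce one of $t\,\sigma$, so $t\in\mathrm{SN}$. ∎

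## 5 Conclusion

We have proved the theorem of Basold and Geuvers with a model that ignores dependencies. The terms inside types enter at a single point, the case (Ty-Inst), where the induction hypothesis supplies what Example 3.4 asks for.

The proof gives slightly more than the theorem. Since $[\![P\,t]\!]=[\![P\,s]\!]$ for all $t$ and $s$, any rule that infers $r:P\,s$ from $r:P\,t$ preserves validity. Strong normalisation thus survives the replacement rule for bisimilar indices that is considered in [6, Sec. 7]. On the other hand, the method relies on the fact that terms cannot change the shape of a type. It does not apply as it stands to universes with large elimination.

## Appendix A. Reduction inside Annotations

Suppose that reduction may also rewrite the terms inside annotations. The action can then no longer choose arbitrary annotations, so we return to the choice of [6] and make it explicit.

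Let $\mathrm{rec}$ and $\mathrm{corec}$ carry the type $C$ of their typing rule as a second annotation, and let each $f_X$ come with a closed source and target type. These are $\mu$ and $C$ for $\mathrm{rec}$, and $C$ and $\nu$ for $\mathrm{corec}$. Write $\rho^{\mathrm s}$ and $\rho^{\mathrm t}$ for $\rho$ with the sources or the targets of $f$ substituted. In Definition 3.1, the new $\mathrm{rec}$ or $\mathrm{corec}$ has source $\rho^{\mathrm s}$ and target $\rho^{\mathrm t}$. In the clause for $\mu$, both $\alpha_k$ and $\mathrm{id}$ are taken at $\mu^{\mathrm t}$. In the clause for $\nu$, both $\xi_k$ and $\mathrm{id}$ are taken at $\nu^{\mathrm s}$.

**Proposition A.1.** *Theorem 4.9 also holds for this reduction relation.*

*Proof.* Call a type *terminating* if all terms in it are strongly normalising. A *reduct* of a type is obtained by reducing terms in it, in zero or more steps. We make three changes in Section 4.

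1. The omitted annotations of $\alpha_k$ and $\xi_k$ range over terminating types only. So do the types $\theta(X)$ and the sources and targets in a morphism.
2. Validity requires (1) for every reduct of $C[\theta]$ in place of $C[\theta]$.
3. In Lemma 4.7, $\rho$ and the types in $\theta$ are assumed to be terminating. Parts (b) and (d) are asserted with any reduct of $\rho[\theta]$ as first annotation and any terminating closed type as second.

Lemmas 3.5, 4.2 and 4.4 keep their proofs. In the proof of Lemma 4.7, let $E$ and $V$ also range over the annotations allowed in change 3. All annotations now range over sets of terminating types that are closed under reduction, so the sets claimed to be stable remain so. The components of a reduct of $\rho[\theta]$ are reducts of the $A_k[\theta]$, and validity applies to them by change 2. The rest of that proof is unchanged.

In Lemma 4.8, each maximal term in a well-formed type is typed by a subderivation. It is therefore strongly normalising, by the induction hypothesis and the argument of Theorem 4.9. Hence the well-formed types met in the induction are terminating, and so are the annotations obtained from them by reducing and by substituting terminating types. This supplies the assumptions in changes 1 and 3.

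Reduction changes neither the shape of a type nor its free type variables, so the case analysis is the same. In (FP-Ty), the first annotation is a reduct of a closed instance of $\rho$, which change 3 covers. In (Ty-Inst), $r$ is replaced by a reduct $r'$, and $r'[\gamma]\in[\![B]\!]$ by Lemma 3.5 and stability. The theorem follows as before. ∎
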